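# The spectral Turán theorem with prescribed chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Peng determined the $K_{r+1}$-free graph of order $n$ and chromatic number at least $r+1$ with the largest spectral radius. For large $n$, we determine the unique extremal graph for chromatic number at least $k$ whenever $r\ge3$ and $r<k\le 5r/3$. This includes $k=r+2$ for every $r\ge 3$. In the same range we find the exact maximum number of edges. For all $k>r\ge2$ we describe the extremal graphs up to a bounded part, and for $k\le 2r$ we give the maximum spectral radius explicitly up to $O(1/n)$.

## 1. Introduction

Let $\mathcal G(n,r,k)$ be the set of $n$-vertex $K_{r+1}$-free graphs with chromatic number at least $k$. Write $\lambda(G)$ for the largest eigenvalue of the adjacency matrix $\mathbf A_G$. Let $\psi_\lambda(n,r,k)$ and $\psi(n,r,k)$ be the maxima of $\lambda(G)$ and $e(G)$ over $\mathcal G(n,r,k)$. Let $T_r(n)$ be the Turán graph and $t_r(n)=e(T_r(n))$.

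### Previous results

For $k\le r$ the spectral extremal graph is $T_r(n)$ (Guiduli; Nikiforov [7]). Lin, Ning and Wu [5] solved $(r,k)=(2,3)$. Li and Peng [4] solved $k=r+1$ for all $r$, and proposed the study of $\psi$ and $\psi_\lambda$ for larger $k$. O and Wu [8] treat other forbidden graphs, still under the condition $\chi\ge r+1$.

To our knowledge, the only spectral case with $k\ge r+2$ solved so far is $(r,k)=(2,4)$, by Zhu and Lin [12] for large $n$. The problem for $k\ge r+2$ is recorded as open in [12, 13].

For edges, Brouwer [2] solved $k=r+1$, and Ren, Wang, Wang and Yang [9] solved $(2,4)$. In general, Simonovits [10] and Tyomkyn and Uzzell [11] give $\psi=t_r(n)-\Lambda_r(k)n/r+O(1)$. The paper [11] shows $\Lambda_r(k)\ge k-r$ and computes cases such as $\Lambda_2(5)=6$ and $\Lambda_3(5)=2$.

### The extremal graph

We use two kinds of *blocks*.

* $S(a,b)$ is $K_{a,b}$ with one edge subdivided.
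* $R(a,b,c)$ is built from the complete tripartite graph with parts $A,B,C$ of sizes $a,b,c$. Choose distinct vertices $a_0,a_1,a_2\in A$, $b_0\in B$ and $c_0,c_1\in C$. Delete the seven edges
$$a_0b_0,\quad a_1b_0,\quad b_0c_0,\quad a_0c_0,\quad a_0c_1,\quad a_2c_0,\quad a_2c_1.$$
Add two vertices $u_1,u_2$ with
$$N(u_1)=\{u_2,a_0,a_1,b_0\}\cup(C\setminus\{c_1\}),\qquad N(u_2)=\{u_1,a_0,a_2,c_0,c_1\}\cup B.$$

Let $r\ge3$, $1\le s\le 2r/3$ and $\nu=\max\{0,2s-r\}$. Define $Y_{r,s}(n)$ as the join of $\nu$ blocks $R$, $s-2\nu$ blocks $S$, and $\max\{0,r-2s\}$ independent sets. There are $r$ parts in total. They receive the part sizes of $T_r(n-s)$, from smallest to largest, in this order:

1. the $A$-parts;
2. the parts of the $S$-blocks, one block after another;
3. the $C$-parts;
4. the $B$-parts;
5. the independent sets.

The graph $Y_{r,1}(n)$ is Li and Peng's $Y_r(n)$.

### New results

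**Theorem 1.** Fix $r\ge3$ and $1\le s\le 2r/3$. For all sufficiently large $n$, every $G\in\mathcal G(n,r,r+s)$ satisfies
$$\lambda(G)\le\lambda(Y_{r,s}(n)),$$
with equality if and only if $G\cong Y_{r,s}(n)$.

**Theorem 2.** Under the same assumptions,
$$\psi(n,r,r+s)=e(Y_{r,s}(n))=t_r(n+s)-sn-\binom s2+s-2\nu .$$

**Theorem 3.** Fix any $k>r\ge2$. For large $n$, every graph attaining $\psi_\lambda(n,r,k)$ arises from a graph of bounded order by blowing up the vertices of one $r$-clique into sets of size $n/r+O(1)$. Moreover,
$$\psi_\lambda(n,r,k)=\Big(1-\frac1r\Big)\big(n-D(r,k)\big)+O(1/n),$$
where $D(r,k)$ is the rational constant defined in Section 2. Explicitly,
$$\psi_\lambda(n,r,k)=\Big(1-\frac1r\Big)n-\frac{2r-3}{r(r-1)}\,\mu+O(1/n),\qquad 
\mu=\begin{cases}k-r,& r<k\le 2r-1,\\ r+1,&k=2r.\end{cases}$$

For $s=1$, Theorems 1 and 2 are the large-$n$ cases of [4] and [2]. Their new content is $s\ge2$. We do not estimate how large $n$ must be, and we do not identify the exact extremal graph when $k>5r/3$.

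### Tools and credit

Besides Turán's theorem and the Perron–Frobenius theorem, we use three results.

* (Nikiforov [6]) A $K_{r+1}$-free graph satisfies $\lambda^2\le 2(1-1/r)e(G)$.
* (Andrásfai–Erdős–Sós [1]) A $K_{r+1}$-free graph of order $n$ with minimum degree greater than $\frac{3r-4}{3r-1}n$ is $r$-partite.
* (Erdős–Rado [3]) Given $b$ and $p$, every sufficiently large family of sets of size at most $b$ contains a sunflower with $p$ members. That is, it contains $p$ sets whose pairwise intersections all equal one set, the kernel.

The use of twins, and of degrees into a fixed $r$-clique, follows [10, 11]. Spectral Zykov symmetrization is used as in [4, 12]. The construction in Lemma 5 is in the spirit of Mycielski's.

Throughout, $r$ and $k$ are fixed, $\rho=1-1/r$, and asymptotic notation refers to sequences of graphs with $n\to\infty$. *Twins* are vertices with the same neighbourhood. *Saturated* means edge-maximal $K_{r+1}$-free.

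## 2. Rooted graphs and constructions

A *rooted graph* $(G,Q)$ of rank $r$ is a $K_{r+1}$-free graph with a clique $Q=\{q_1,\dots,q_r\}$. Put $d_Q(v)=|N(v)\cap Q|\le r-1$, and define
$$V_j=\{v:N(v)\cap Q=Q-q_j\},\quad n_j=|V_j|,\quad U=V(G)\setminus\bigcup_jV_j,\quad \alpha_v=\frac{d_Q(v)}{r-1}.$$
Each $V_j$ is independent, so $|U|\ge\chi(G)-r$. We record what equality implies.

**(O)** Suppose $\chi(G)=r+|U|$. Then the colouring with classes $V_j$ and $\{u\}$, $u\in U$, is optimal, so a union of $p$ of its classes needs $p$ colours. Hence $U$ is a clique. Also, every $V_j$ contains a vertex adjacent to all of $U$, since otherwise $V_j$ could be distributed among the colours of $U$.

Define
$$D(G,Q)=\sum_{u\in U}(1-\alpha_u^2)\in (r-1)^{-2}\,\mathbb Z_{\ge0}.$$
Let $D(r,k)$ be its minimum over rooted graphs of rank $r$ with $\chi\ge k$. Such graphs exist, because triangle-free graphs have unbounded chromatic number.

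Each $u\in U$ contributes at least $(2r-3)/(r-1)^2$ to $D(G,Q)$, with equality exactly when $d_Q(u)=r-2$. Call $(G,Q)$ *simple* if $d_Q(u)=r-2$ for all $u\in U$. Call it *tight* if it is simple and $\chi(G)=r+|U|$.

**Lemma 4.** For large $n$, the graph $Y_{r,s}(n)$ belongs to $\mathcal G(n,r,r+s)$. It has a tight rooting whose sets $V_j$ are its parts.

*Proof.* The block $S$ is triangle-free and contains $C_5$.

In $R$, the sets $N(u_1)\cap(A\cup B)$, $N(u_2)\cap(A\cup C)$ and $N(u_1)\cap N(u_2)=\{a_0,b_0,c_0\}$ are independent. So $R$ is $K_4$-free.

Suppose $R$ has a 4-colouring, with $u_i$ coloured $i$. Every triangle uses colour 1 or 2. Let $a\in A$, $b\in B$, $c\in C$ be unnamed vertices. If $b$ has colour 1, the triangle $ab_0c_1$ forces $a$ to have colour 2, and then the triangle $a_2b_0c$ avoids both colours. Otherwise the triangle $a_0bc$ forces $c$ to have colour 2, and then $a_1bc_0$ avoids both colours. Thus $\chi(R)\ge5$.

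Clique number and chromatic number add under joins. For $Q$, take one vertex from each part that is not incident with a deleted edge. Then $U$ consists of the $s$ added vertices, and each misses exactly two vertices of $Q$. ∎

**Lemma 5.** For $r<k\le 2r$ we have $D(r,k)=\mu(2r-3)/(r-1)^2$, with $\mu$ as in Theorem 3.

*Proof.* Always $|U|\ge k-r$. If $k=2r$ and $|U|=r$, then (O) gives a $K_{r+1}$. So $|U|\ge\mu$, and it suffices to construct simple rooted graphs with $|U|=\mu$ and $\chi\ge k$.

*An operation.* Let $(F,Q)$ be simple of rank $r$. Call $X\subseteq U$ *good* if $X\cup(Q-q_r)$ contains no $K_r$. Let $\mathcal X$ be a family of good sets. Blow up each $x\notin U$ into two twins $x,\hat x$, obtaining $\hat F$. Form $F'$ by adding:

* a vertex $w$ adjacent to all of $\hat F$;
* a vertex $u^*$ adjacent to all of $F$;
* for each $X\in\mathcal X$, a vertex $v_X$ adjacent to $u^*$, to every $\hat x$, and to $X\cup(Q-q_r)$.

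The only edges among these added vertices are the $u^*v_X$. The common neighbourhood of $u^*$ and $v_X$ is $X\cup(Q-q_r)$. Hence $F'$ is $K_{r+2}$-free.

Root $F'$ at $(q_1,\dots,q_{r-1},\hat q_r,w)$. It is then simple of rank $r+1$, with $U'=U+u^*$. Each $X+u^*$ is good, because $\hat F$ is $K_{r+1}$-free, $u^*\not\sim\hat q_r$, and $X$ is good.

*Claim.* Let $Z\subseteq U$ and $\chi(F-Z)\ge p$. If $F'-Z$ is $(p+1)$-colourable, then $F-Z$ has a $p$-colouring in which, for each $X\in\mathcal X$, some nonempty colour class lies in $U\setminus(X\cup Z)$.

Indeed, $u^*$ and $w$ are both complete to $F-Z$, so they have the same colour. This colour is absent from $\hat F-Z$. The copy of $F-Z$ on $U\setminus Z$ and the vertices $\hat x$ therefore uses exactly the other $p$ colours. One of them is the colour of $v_X$, and in this copy it can occur only on $U\setminus(X\cup Z)$. This proves the claim.

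We iterate the operation, replacing each $X$ by $X+u^*$ at every step.

*The case $k=r+s\le2r-1$.* Start with $C_5$ rooted at an edge, and $\mathcal X=\{U\}$. By the claim, each step raises $\chi$ by at least two. At rank $s+1$ we have $|U|=s$ and $\chi\ge2s+1$. Now add $r-s-1$ universal vertices to the graph and to $Q$.

*The case $k=2r$.* Start with the Grötzsch graph. It consists of a cycle $x_1\dots x_5$, vertices $y_i\sim x_{i\pm1}$, and a vertex $y$ adjacent to all $y_i$. For $Q=\{y,y_1\}$ we have $U=\{x_1,x_3,x_4\}$. Take $\mathcal X=\{U-x_3,U-x_4\}$. We maintain
$$\chi(F)\ge2r,\qquad \chi(F-x_3-x_4)\ge2r-1 .$$
Both hold initially, the second because of the cycle $x_1x_2y_1yy_2$. The claim with $Z=\{x_3,x_4\}$ preserves the second inequality. If the first failed for $F'$, the claim with $Z=\emptyset$ would give a $2r$-colouring of $F$ with classes $\{x_3\}$ and $\{x_4\}$. This contradicts the second inequality for $F$. At rank $r$ we have $|U|=r+1$. ∎

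## 3. Structure of extremal graphs

The *skeleton* $G_0$ of $(G,Q)$ is defined as follows. It is complete $r$-partite on $V_1,\dots,V_r$ and agrees with $G$ on $U$. A vertex $u\in U$ is joined to all of $V_j$ if $u\sim q_j$, and to none of $V_j$ otherwise. Put
$$W(x)=\tfrac12x^{\mathsf T}(\mathbf A_G-\mathbf A_{G_0})x .$$
Let $z$ count the vertices outside $U$ that are not in the twin class of any $q_j$. Let $M$ count the non-adjacent pairs lying in two different sets $V_i,V_j$. At most $|U|z$ edges of $G$ are absent from $G_0$.

**Lemma 6.** Let $I$ be an independent set in a saturated graph. The vertices of $I$ with at most $b$ non-neighbours outside $I$ have at most $f(r,b)$ distinct neighbourhoods, for some function $f$.

*Proof.* Otherwise there are $v_0,\dots,v_r\in I$ whose sets $Z_0,\dots,Z_r$ of non-neighbours outside $I$ are distinct and form a sunflower with kernel $Z$. We may assume that some $w$ lies in $Z_0\setminus Z$.

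By saturation, $N(v_0)\cap N(w)$ contains an $(r-1)$-clique $K$. The $r$-clique $K+w$ avoids $I\cup Z$. It also avoids one of the $r+1$ disjoint sets $Z_j\setminus Z$. Then $K+w+v_j$ is a $K_{r+1}$. ∎

**Lemma 7.** Let $G$ be saturated with $e(G)\ge t_r(n)-O(n)$. Suppose that

$(*)$ any two twin classes of size at least two are complete to each other.

Then $G$ has a root $Q$ such that each $q_j$ has $n/r+o(n)$ twins, $|U|=O(1)$, and $M\ge(2|U|+2)z-O(1)$.

*Proof.* Repeatedly delete a vertex of degree at most $\frac{3r-4}{3r-1}n'$, where $n'$ is the current order. The quantity $e-\rho n'^2/2$ starts at $-O(n)$ and is never positive. Each deletion raises it by at least $n'/(r(3r-1))-1$. So the process stops after $O(1)$ steps. By [1], what remains is $r$-partite, with classes $I_1,\dots,I_r$.

Only $O(n)$ edges between these classes are missing. So the total number of non-neighbours that their vertices have outside their own class is at most $Cn$, for a constant $C$. By Lemma 6, for every $b$, at most $O(1)+Cn/b+rf(r,b)$ vertices have no twin. This number is therefore $o(n)$.

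By $(*)$, the nontrivial twin classes induce a complete multipartite graph with at most $r$ parts. It has $t_r(n)-o(n^2)$ edges, so it has exactly $r$ parts, each of size $n/r+o(n)$. Choose one $q_j$ from each.

Then $|U|=o(n)$, and each $u\in U$ has degree $(d_Q(u)+o(1))n/r$. Turán's theorem for $G-U$ gives
$$e(G)\le t_r(n)-\frac nr\sum_{u\in U}\big(r-1-d_Q(u)-o(1)\big).\tag{1}$$
Thus $|U|=O(1)$.

Finally, the vertices counted by $z$ have no twins. Apply Lemma 6 to each $V_j$ with $b=5|U|+4$. All but $O(1)$ of these vertices have more than $4|U|+4$ non-neighbours in the other sets $V_i$. This gives the bound on $M$. ∎

For a rooted graph put
$$\bar n=\frac{n-|U|}r,\qquad \beta_j=n_j-\bar n,\qquad \sigma=\sum_{u\in U}\alpha_u^2,$$
$$\lambda_0=\rho\,(n-D(G,Q))=(r-1)\bar n+\rho\sigma .$$
Let $\gamma\in\mathbb R^r$ be the projection of $\big(\sum_{u\in U\cap N(q_j)}\alpha_u\big)_j$ onto $\mathbf 1^\perp$. Call a sequence of rooted graphs *tame* if $|U|$, $z$ and $\|\beta\|$ are bounded.

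**Lemma 8.** Suppose $|U|=O(1)$ and each $q_j$ has $n/r+o(n)$ twins. Then $\lambda=\lambda(G)$ satisfies
$$(\lambda-\lambda_0)(n+O(1))\le 3|U|z-\tfrac32M-\tfrac14\|\beta\|^2+O(1).\tag{2}$$
For a tame sequence,
$$n(\lambda-\lambda_0)=2W(\alpha)+2\!\!\sum_{uu'\in E(G[U])}\!\!\alpha_u\alpha_{u'}-\rho\sigma^2+\|\gamma\|^2-\rho\|\beta-\gamma\|^2+o(1).\tag{3}$$

*Proof.* Let $x$ be any vector with $\sum_{v\in V_j}x_v=\bar n+y_j$ and $\sum_j y_j=0$. Then
$$x^{\mathsf T}\mathbf A_Gx=r(r-1)\bar n^2-\|y\|^2+2\sum_{u\in U}x_u\Big((r-1)\bar n\alpha_u+\sum_{j:\,q_j\sim u}y_j\Big)+2\!\!\sum_{uu'\in E(G[U])}\!\!x_ux_{u'}+2W(x).$$
By Cauchy–Schwarz,
$$\|x\|^2\ge r\bar n+\sum_j\frac{(y_j-\beta_j)^2}{n_j}+\sum_{u\in U}x_u^2 .$$
Using also $2\alpha_ux_u\le\alpha_u^2+x_u^2$, we obtain
$$x^{\mathsf T}(\mathbf A_G-\lambda I)x\le\Phi(x)-(\lambda-\lambda_0)\Big(r\bar n+\sum_{u\in U}x_u^2\Big),\tag{4}$$
where
$$\begin{aligned}\Phi(x)={}&2W(x)+2\!\!\sum_{uu'\in E(G[U])}\!\!x_ux_{u'}-\rho\sigma\sum_{u\in U}x_u^2\\&+2\sum_jy_j\!\!\sum_{u\in U\cap N(q_j)}\!\!x_u-\|y\|^2-\sum_j\frac{\lambda}{n_j}(y_j-\beta_j)^2 .\end{aligned}$$
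Equality holds in (4) if $x$ is constant on each $V_j$ and equals $\alpha$ on $U$.

The graph $G$ differs from $T_r(n)$ in $o(n^2)$ edges. So $\lambda=(\rho+o(1))n$ and $\lambda/n_j\to r-1$. Let $x$ be a nonnegative eigenvector for $\lambda$ with largest entry 1. Twins have equal entries, so uniformly in $v$,
$$(r-1)x_v=\sum_{j:\,q_j\sim v}x_{q_j}+o(1).$$
Taking $v\in Q$ shows that the $x_{q_j}$ agree up to $o(1)$. It follows that $x_v=\alpha_v+o(1)$ for all $v$.

Rescale $x$ by a factor $1+o(1)$ so that $\sum_j y_j=0$. The left side of (4) is zero. We have $2W(x)\le3|U|z-\frac32M$. The second line of $\Phi$ is at most
$$O(1)-\tfrac12\|y\|^2-\tfrac12\|y-\beta\|^2\le O(1)-\tfrac14\|\beta\|^2 .$$
This proves (2).

For a tame sequence, use the identity
$$\max_{y\perp\mathbf 1}\big(2\gamma\cdot y-\|y\|^2-(r-1)\|y-\beta\|^2\big)=\|\gamma\|^2-\rho\|\beta-\gamma\|^2,$$
where the maximum is attained at $y^*=((r-1)\beta+\gamma)/r$. Changing the coefficients by $o(1)$ changes the maximum by $o(1)$. So the eigenvector gives the upper bound in (3).

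For the lower bound, take $x=(\bar n+y_j^*)/n_j$ on $V_j$ and $x=\alpha$ on $U$. Then (4) is an equality, and its left side is at most zero. ∎

**Proof of Theorem 3.** Take a rooted graph attaining $D(r,k)$ and blow up its root evenly. This gives a tame sequence, so (3) yields
$$\psi_\lambda(n,r,k)\ge\rho\,(n-D(r,k))-O(1/n).\tag{5}$$

Let $G$ be extremal. By (5) and [6], $e(G)\ge t_r(n)-O(n)$. Saturated graphs are connected and adding edges does not lower $\chi$. So by Perron–Frobenius $G$ is saturated and has a positive eigenvector $x$.

Suppose $(*)$ fails. Take non-adjacent $v,w$ in different nontrivial twin classes, with $x_v\le x_w$. Replace $v$ by a twin of $w$. The new graph is still in $\mathcal G(n,r,k)$, because $v$ had a twin. The form $x^{\mathsf T}\mathbf Ax$ changes by $2\lambda x_v(x_w-x_v)\ge0$. By extremality, $x$ is an eigenvector of the new graph with the same eigenvalue. But the eigenvalue equation fails at any vertex of $N(v)\triangle N(w)$. So $(*)$ holds.

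Lemma 7 and (2) now give
$$(\lambda-\lambda_0)(n+O(1))\le O(1)-3z-\tfrac14\|\beta\|^2 .$$
By (5), the left side is at least $-O(1)$. Hence $z$ and $\beta$ are bounded, and $\lambda=\lambda_0+O(1/n)$. The values of $D$ are discrete, so (5) also shows that for large $n$
$$(G,Q)\text{ is tame and }D(G,Q)=D(r,k).\tag{6}$$
Together with Lemma 5, this proves the theorem. ∎

## 4. Tight graphs are governed by forests

Let $(G,Q)$ be tight with $|U|=s$. Regard each $u\in U$ as the edge $ij$, where $q_i,q_j$ are its two non-neighbours in $Q$. This defines a multigraph $H$ on $\{1,\dots,r\}$, with degrees $d_j$. For $v\notin U$ put $L(v)=U\setminus N(v)$.

**Lemma 9.**

(a) $H$ is a forest.

(b) Let $P$ be a path of $H$ with ends $i\ne j$. If $v\in V_i$ and $w\in V_j$ are both adjacent to all of $E(P)\subseteq U$, then $v\not\sim w$.

(c) For every set $X$ of edges of $H$ at $j$, some $v\in V_j$ has $L(v)=X$.

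(d) Let $u=ij$ and $u'=jl$ be distinct edges of $H$. Then $V_i$ contains a vertex adjacent to $u$ but not to $u'$, or $V_l$ contains a vertex adjacent to $u'$ but not to $u$.

*Proof.* (a) Suppose $H$ has a cycle, possibly of length two, through $j$. By (O), some $v\in V_j$ is complete to the clique $U$. The edges of the cycle, the vertex $v$, and the $q_i$ with $i$ outside the cycle form a $K_{r+1}$.

(b) Otherwise $E(P)$, $v$, $w$ and the $q_l$ with $l\notin V(P)$ form a $K_{r+1}$.

(c) Suppose not. Colour each $V_i$, $i\ne j$, with colour $i$, and give each $u\in U$ its own colour $u$. For each $u=ji\in X$, recolour $V_i\setminus N(u)$ with $u$.

Now let $v\in V_j$. If there is $u\in L(v)\setminus X$, give $v$ colour $u$. Otherwise there is $u=ji\in X\setminus L(v)$, and we give $v$ colour $i$. In this case the class of colour $i$ lies in $N(u)\cap(V_i\cup V_j)$, which is independent by (b). We have properly coloured $G$ with $r+s-1$ colours, a contradiction.

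(d) Otherwise, by (b), $(V_i\cap N(u))\cup(V_l\cap N(u'))$ is independent. So are $\{u\}\cup(V_i\setminus N(u))$ and $\{u'\}\cup(V_l\setminus N(u'))$. These three sets cover four colour classes, contradicting (O). ∎

Let $\pi=\sum_j\binom{d_j}2$ be the number of two-edge paths in $H$. Then $\sum_j d_j^2=2s+2\pi$. Let $W_\theta$ be the value of $W$ on the vector that equals $\theta$ on $U$ and 1 elsewhere.

A *standard join* is a join of $\nu$ blocks $R$, $s-2\nu$ blocks $S$ and $\max\{0,r-2s\}$ independent sets, with the $V_j$ as its parts.

**Lemma 10.** For $0<\theta\le1$, every tight rooted graph with $|U|=s$ satisfies
$$W_\theta+\pi\le(2\theta-1)s-(4-2\theta)\nu .$$
Standard joins attain equality. If $\theta<1$, no other graph does.

*Proof.* A block $S$ contributes $2\theta-1$ to $W_\theta$. A block $R$ contributes $6\theta-7$ to $W_\theta$ and 1 to $\pi$. So standard joins attain equality.

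For an end $j$ of $u$, put $\ell_{uj}=|N(u)\cap V_j|$. By Lemma 9(c),
$$\ell_{uj}\ge2^{d_j-1}\ge d_j .$$
Let $M'$ count the non-adjacent pairs $(u,v)$ with $u\in U$, $v\in V_j$ and $j\notin u$. Then
$$W_\theta=\theta\sum_{u=ij}(\ell_{ui}+\ell_{uj})-\theta M'-M .$$

By Lemma 9(d), each two-edge path gives a pair counted by $M'$. The pair determines the path, since $H$ is a forest. If $i\neq j$ lie in one component, Lemma 9(c) gives at least $d_i$ vertices of $V_i$ and $d_j$ vertices of $V_j$ adjacent to all edges of the $i$–$j$ path. With Lemma 9(b), this yields
$$M'\ge\pi,\qquad M\ge\sum_{u=ij}\ell_{ui}\ell_{uj}+{\sum}^*d_id_j .\tag{7}$$
Here $\sum^*$ runs over unordered non-adjacent pairs in a common component of $H$.

Put $\eta=1-\theta\in[0,1)$. By (7),
$$(2\theta-1)s-W_\theta-\pi\ge\sum_Tc(T),$$
where $T$ runs over the components with at least one edge, and
$$c(T)=\sum_{u=ij\in E(T)}\big[(\ell_{ui}-1)(\ell_{uj}-1)+\eta(\ell_{ui}+\ell_{uj}-2)\big]+{\sum_T}^*d_id_j-\eta\,\pi(T).$$

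We claim that if $T$ has $t$ edges, then $c(T)\ge(2+2\eta)(t-1)$, with strict inequality for $t\ge3$.

*One edge.* Clearly $c(T)\ge0$. For $\eta>0$, equality forces both values $\ell$ to be 1.

*Two edges.* Both values $\ell$ at the centre are at least 2. By Lemma 9(c) and (d), so is the value at one leaf. Hence
$$c(T)\ge(1+2\eta)+\eta+1-\eta=2+2\eta .$$
For $\eta>0$, equality forces these three values to be 2 and the fourth to be 1.

*A star with $t\ge3$.* The values at the centre are at least 4. By Lemma 9(c) and (d), the values at all but at most one leaf are at least 2. Also $\sum_T^*d_id_j=\pi(T)$. So $c(T)\ge(3+4\eta)(t-1)$.

*Any other tree.* Some edge has $a\ge1$ edges on one side and $b\ge1$ on the other, where $a+b=t-1$. So at least $ab\ge t-2$ pairs of edges are disjoint, and
$$t-1\le\pi(T)\le\binom t2-(t-2).$$
Within $T$ we have $\sum_{ij\in E}(d_i+d_j-2)=2\pi(T)$, and
$$\sum_{ij\in E}(d_i-1)(d_j-1)+{\sum}^*d_id_j=\sum_{i<j}d_id_j-\sum_{ij\in E}(d_i+d_j-1)=2t(t-1)-3\pi(T).$$
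Since $\ell_{uj}\ge d_j$ and $t\ge3$, it follows that
$$c(T)\ge\binom t2+3(t-2)+\eta(t-1)\ge(3+\eta)(t-1)>(2+2\eta)(t-1).$$

This proves the claim. There are at most $\min\{s,r-s\}$ components with an edge, so $\sum_T(t-1)\ge\nu$. As $2+2\eta=4-2\theta$, the inequality follows.

Suppose equality holds and $\eta>0$. Then $H$ has $\nu$ components with two edges, $s-2\nu$ with one edge, and no larger component. Equality holds in (7), so $M$ and $M'$ count only the pairs found above. Thus $G$ is the join of the graphs corresponding to the components of $H$, and a one-edge component gives a block $S$.

Consider a two-edge component with central part $A$ and edges $u_1=AB$, $u_2=AC$. Choose the labels so that Lemma 9(d) gives $c_1\in C$ adjacent to $u_2$ but not to $u_1$. By Lemma 9(c), there are $a_0\in A$, $b_0\in B$, $c_0\in C$ with $L=\emptyset$, and $a_1,a_2\in A$ with $L(a_1)=\{u_2\}$ and $L(a_2)=\{u_1\}$.

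The values of $\ell$ show that these account for all neighbours of $u_1$ in $A\cup B$ and of $u_2$ in $A\cup C$. The pairs counted in (7) are $u_1c_1$ and the seven pairs in the definition of $R$. So the component gives a block $R$. ∎

Call an integer vector *balanced* if its entries differ by at most one. Among integer vectors with a given sum, exactly the balanced ones minimize the sum of squares.

In $Y_{r,s}(n)$, both $(n_j)$ and $(d_j)$ are balanced, and $d_i>d_j$ implies $n_i\le n_j$. Hence
$$(n_j),\ (d_j)\text{ and }(n_j+d_j)\text{ are all balanced in }Y_{r,s}(n).\tag{8}$$

**Proof of Theorem 2.** For a tight graph with $|U|=s$, put $m_j=n_j+d_j$. Then $\sum_j m_j=n+s$, and
$$\begin{aligned}e(G)&=\sum_{i<j}n_in_j+s(n-s)-\sum_jd_jn_j+\binom s2+W_1\\&=\sum_{i<j}m_im_j-sn-\binom s2+(W_1+\pi).\end{aligned}$$
By Lemma 10 this is at most the claimed value. By (8), $Y_{r,s}(n)$ attains that value, which is $t_r(n)-sn/r+O(1)$.

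It remains to find an edge-extremal graph that is tight with $|U|=s$. Among edge-extremal graphs, choose $G$ with the largest sum of squares of twin-class sizes. It is saturated.

Suppose two nontrivial twin classes are non-adjacent. Moving a vertex from either class to the other keeps the graph in $\mathcal G(n,r,r+s)$, so the two classes have equal degrees. Moving a vertex from the smaller class to the larger then contradicts the choice of $G$. Thus $(*)$ holds, and Lemma 7 applies.

By (1), $\sum_{u\in U}(r-1-d_Q(u))\le s$. Since $|U|\ge\chi(G)-r\ge s$, the graph is tight with $|U|=s$. ∎

## 5. Proof of Theorem 1

Let $G$ attain $\psi_\lambda(n,r,r+s)$. By (6) and Lemma 5, it has a tame, tight rooting with $|U|=s$.

### Step 1. The graph $G$ is a standard join

Put $\theta=(r-2)/(r-1)\in(0,1)$. In (3), the set $U$ is a clique, $\alpha_u=\theta$, and $\gamma_j=-\theta(d_j-2s/r)$. So, up to $o(1)$ and a term depending only on $n,r,s$, the quantity $n\lambda(G)$ equals
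$$2W_\theta+\theta^2\sum_jd_j^2-\rho\sum_j(n_j+\theta d_j)^2 .$$
We have the identity
$$\rho\,(n_j+\theta d_j)^2=\frac{r-2}r(n_j+d_j)^2+\frac1rn_j^2-\frac\theta rd_j^2 .$$
Setting $\kappa=\theta^2+\theta/r<1$, we get
$$n\lambda(G)=C(n,r,s)+2(W_\theta+\pi)-2(1-\kappa)\pi-\frac{r-2}r\sum_j(n_j+d_j)^2-\frac1r\sum_jn_j^2+o(1).\tag{9}$$

The same formula holds for $Y_{r,s}(n)$. By Lemma 10 and (8), that graph maximizes each of the four variable terms in (9). These terms are rational, with denominators bounded in terms of $r$. So for large $n$, the graph $G$ maximizes each of them too.

Therefore $G$ is a standard join, and both $(n_j)$ and $(n_j+d_j)$ are balanced. In particular, $d_i>d_j$ implies $n_i\le n_j$. This determines the multiset of sizes of the parts of each degree.

If all parts of degree 1 have the same size, then $G\cong Y_{r,s}(n)$. Otherwise they have two sizes $m$ and $m+1$, and all $A$-parts have size $m$. It remains to decide which parts of degree 1 are large.

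### Step 2. Placing the large parts

Fix $\lambda=\lambda(G)$, let $J$ be the all-ones matrix, and define
$$\phi(F)=\mathbf 1^{\mathsf T}(\lambda I+J-\mathbf A_F)^{-1}\mathbf 1 .$$
This is a form of the classical walk generating function of the complement. It is additive under joins, because the matrix is then block diagonal.

Let $G'$ be connected with $\lambda(G')\le\lambda$. Then $\lambda I-\mathbf A_{G'}$ is positive semidefinite, and $\lambda I+J-\mathbf A_{G'}$ is positive definite. For $\xi=(\lambda I+J-\mathbf A_{G'})^{-1}\mathbf 1$ we have
$$\phi(G')=\xi^{\mathsf T}(\lambda I+J-\mathbf A_{G'})\xi\ge\phi(G')^2 .$$
So $\phi(G')\le1$. The Perron vector $x$ of $G$ satisfies $(\lambda I+J-\mathbf A_G)x=(\mathbf 1^{\mathsf T}x)\mathbf 1$, so $\phi(G)=1$. Hence no rearrangement of the part sizes increases the sum of $\phi$ over the blocks.

For $i,j\in\{0,1\}$ write
$$S_{ij}=\phi(S(m+i,m+j)),\qquad R_{ij}=\phi(R(m,m+i,m+j)).$$
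An *increment* is the change in one of these values when one index goes from 0 to 1. The next lemma is proved in Section 6.

**Lemma 11.** For large $n$:

(i) $S_{11}+S_{00}>2S_{10}$;

(ii) every increment of $R$ exceeds every increment of $S$;

(iii) $R_{10}+R_{01}>R_{11}+R_{00}$;

(iv) $R_{10}>R_{01}$.

By (ii), no part of an $S$-block is large unless all $B$- and $C$-parts are large. By (iv), no block has type $R_{01}$. By (iii) and (iv), the types $R_{11}$ and $R_{00}$ do not both occur. So no $C$-part is large unless all $B$-parts are large. By (i), at most one $S$-block has unequal parts.

These conditions give exactly the assignment that defines $Y_{r,s}(n)$. Hence $G\cong Y_{r,s}(n)$. ∎

## 6. Proof of Lemma 11

### An expansion of $\phi$

Let $F$ be a block with skeleton $F_0$. The matrix $\Delta=\mathbf A_F-\mathbf A_{F_0}$ is supported on at most eight vertices. Put
$$h=\frac1\lambda,\qquad p_j=\frac{hn_j}{1+hn_j},\qquad g_j=1-p_j,\qquad \tau_u=1-p_i-p_j\quad(u=ij).$$
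Let $\Gamma=(I+h(J-\mathbf A_{F_0}))^{-1}$ and $\zeta=\Gamma\mathbf 1$. With $P_j=h\sum_{v\in V_j}\xi_v$, the equation $\xi=\Gamma b$ reads
$$\begin{aligned}
P_j&=g_jh\sum_{v\in V_j}b_v-p_jh\sum_{u\ni j}\xi_u,\\
(1+h)\xi_u&=b_u-P_i-P_j&&(u=ij),\\
\xi_v&=b_v-P_j-h\sum_{u\ni j}\xi_u&&(v\in V_j).
\end{aligned}\tag{10}$$
For $b=\mathbf 1$, the first term of $P_j$ is $p_j$.

Treat $h$ and the $p_j$ as independent variables, and let $b$ be $\mathbf 1$ or a coordinate vector. At $h=0$ the system (10) is triangular with unit diagonal. So the entries of $\zeta$ and $\Gamma$ on the support of $\Delta$ are rational functions of $(h,(p_j))$ that are regular at $h=0$, where $\Gamma$ restricts to the identity.

The resolvent expansion of $\phi(F)=h\mathbf 1^{\mathsf T}(\Gamma^{-1}-h\Delta)^{-1}\mathbf 1$ therefore gives
$$\phi(F)=h\mathbf 1^{\mathsf T}\zeta+2h^2W(\zeta)+h^3\|\Delta\zeta\|^2+h^4E.\tag{11}$$
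Here $E$, and $E'$ below, are functions of $(h,(p_j))$ that depend only on the kind of block. They have bounded derivatives of each fixed order for small $h$ and $p_j\in[0,1]$.

By (10), the vector $\zeta$ equals $g_j(1-h\sum_{u\ni j}\zeta_u)$ on $V_j$, and
$$h\mathbf 1^{\mathsf T}\zeta=\sum_jp_j+h\sum_u\tau_u\zeta_u,\qquad (1+h)\zeta_u=\tau_u+h\sum_{j\in u}p_j\sum_{u'\ni j}\zeta_{u'} .$$
Substituting in (11) gives
$$\phi(F)=\sum_jp_j+h\sum_u\tau_u^2+h^2\Psi+h^3E',\tag{12}$$
where
$$\Psi=\sum_jp_j\Big(\sum_{u\ni j}\tau_u\Big)^2-\sum_u\tau_u^2+2W(g,\tau),$$
and $(g,\tau)$ denotes the vector with value $g_j$ on $V_j$ and $\tau_u$ at $u$.

For $S$, with parts $i,j$, and for $R$, with $\tau_1=\tau_{u_1}$ and $\tau_2=\tau_{u_2}$, this becomes
$$\Psi_S=-\tau_u^3+2\tau_u(g_i+g_j)-2g_ig_j,$$
$$\Psi_R=-\tau_1^3-\tau_2^3+2p_A\tau_1\tau_2+2W(g,\tau).$$
In $R$, for a vector $x$ that is constant on each part,
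$$W(x)=x_1(2x_A+x_B-x_C)+2x_2(x_A+x_C)-2x_Ax_B-4x_Ax_C-x_Bx_C.\tag{13}$$

Let $p$ and $p+\delta$ be the values of $p_j$ for sizes $m$ and $m+1$. From now on write $g=1-p$ and $\tau=1-2p$. Then $p\to1/r$, $\tau>0$ and $\delta=(1+o(1))g^2h$. At the point where every $p_j$ equals $p$, differentiation gives
$$\frac{\partial\Psi_S}{\partial p_i}=3\tau^2-2\tau-2g,\qquad 
\frac{\partial\Psi_R}{\partial p_B}=\frac{\partial\Psi_R}{\partial p_C}=3\tau^2-2p\tau+2p,\qquad
\frac{\partial^2\Psi_R}{\partial p_B\,\partial p_C}=2p-4 .$$

### The four inequalities

**(i)** By (12), $S_{11}-2S_{10}+S_{00}=2h\delta^2+O(h^2\delta^2)>0$.

**(ii)** The first two terms of (12) contribute the same amount to every increment, except that the increment leading to $S_{11}$ gains an extra $2h\delta^2$. The first derivatives of $\Psi_R$ exceed that of $\Psi_S$ by $2+2g\tau$. So an increment of $R$ exceeds an increment of $S$ by at least
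$$h^2\delta\,\big(2+2g\tau-2g^2+o(1)\big)>0 .$$

**(iii)** For $R$, the first two terms of (12) contain no mixed term in $p_B$ and $p_C$. So
$$R_{11}-R_{10}-R_{01}+R_{00}=h^2\delta^2\,(2p-4+o(1))<0 .$$

**(iv)** Here we use (11). Let $\zeta$ and $\zeta'$ belong to the blocks of types $R_{10}$ and $R_{01}$. Their skeletons are isomorphic, so the first term of (11) is the same for both. The values of $\zeta'$ are obtained by swapping $\zeta_B\leftrightarrow\zeta_C$ and $\zeta_1\leftrightarrow\zeta_2$.

By (10), $\zeta_1=\zeta_B-P_A$ and $\zeta_2=\zeta_C-P_A$. Together with the formula for $\zeta$ on the parts, this gives
$$\varepsilon:=\zeta_C-\zeta_B=\zeta_2-\zeta_1=(1+o(1))\delta,\qquad \zeta_B+\zeta_C-2\zeta_A=h\,(2g\tau-g^2+o(1)).$$
By (13),
$$W(\zeta)-W(\zeta')=\varepsilon\,(\zeta_B+\zeta_C-2\zeta_A).$$

The entries of $\Delta\zeta$ are as follows.

| Vertex | $\Delta\zeta$ | Value up to $o(1)$ | $(\Delta\zeta-\Delta\zeta')/\varepsilon$ |
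|---|---|---|---|
| $a_0$ | $\zeta_1+\zeta_2-\zeta_B-2\zeta_C$ | $2\tau-3g$ | $-1$ |
| $a_1$ | $\zeta_1-\zeta_B$ | $\tau-g$ | $0$ |
| $a_2$ | $\zeta_2-2\zeta_C$ | $\tau-2g$ | $-1$ |
| $b_0$ | $\zeta_1-2\zeta_A-\zeta_C$ | $\tau-3g$ | $-2$ |
| $c_0$ | $\zeta_2-2\zeta_A-\zeta_B$ | $\tau-3g$ | $2$ |
| $c_1$ | $\zeta_2-\zeta_1-2\zeta_A$ | $-2g$ | $2$ |
| $u_1$ | $2\zeta_A+\zeta_B-\zeta_C$ | $2g$ | $-2$ |
| $u_2$ | $2\zeta_A+2\zeta_C$ | $4g$ | $2$ |

The inner product of the last two columns is $5g-3\tau=2+p$. Hence
$$\|\Delta\zeta\|^2-\|\Delta\zeta'\|^2=2\varepsilon\,(2+p+o(1)).$$
The two remainders in (11) differ by $O(h^4\delta)$. Therefore
$$R_{10}-R_{01}=2h^3\delta\,\big(2g\tau-g^2+2+p+o(1)\big)>0 .$$
This proves Lemma 11 and completes the proof of Theorem 1. ∎
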